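# Localization and quantum Hall transitions for random Aharonov–Bohm fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron in the plane among randomly placed Aharonov–Bohm vortices, with no scalar potential and no background field. For Poisson vortices with any flux distribution, and for randomly displaced lattices, we prove Anderson and dynamical localization at low energy. For Poisson vortices of equal small flux we prove a metal–insulator transport transition: there are localized intervals with Hall conductance $0,1,\dots,n$, and between consecutive ones lies an energy with polynomial transport. We also prove that the integrated density of states is Hölder continuous at all energies, and we find the exact constant in its Lifshitz tail.

## 1. Introduction

### The model

A configuration $\omega$ is a locally finite set $\Gamma\subset\mathbb R^2$ of vortices with fluxes $\alpha_\gamma\in(0,1)$. Choose a vector potential $A$ that is smooth and curl-free off $\Gamma$, with $A-\alpha_\gamma\nabla^\perp\log|x-\gamma|$ smooth near each $\gamma$. Here $\nabla^\perp=(-\partial_2,\partial_1)$, so $\operatorname{curl}A=2\pi\sum\alpha_\gamma\delta_\gamma$.

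Put $\Pi=-i\nabla-A$. For an open set $O$, let $H_O$ be the Friedrichs extension of $\Pi^2$ on $C_c^\infty(O\setminus\Gamma)$. The operator studied by Mine and Nomura [MN] is $H=H_{\mathbb R^2}$.

For $x\in\mathbb Z^2$, let $\chi_x$ be the indicator of the cell $x+[0,1)^2$. Let $\Lambda_L=(0,L)^2$. Let $s\omega$ be $\omega$ with its positions dilated by $s$ and its fluxes unchanged. We use two hypotheses.

**(A)** The restrictions of $\omega$ to the cells are independent and, up to translation, identically distributed. Almost surely no vortex lies on a cell boundary, and
$$\rho_*:=-\log\mathbb P(\text{a given cell has no vortex})\in(0,\infty].$$

**(D)** There are $a,K\ge1$ such that, for $L\ge1$ and $1\le s\le2$, the laws of $\omega|_{\Lambda_L}$ and $(s\omega)|_{\Lambda_L}$ are at total variation distance at most $KL^a(s-1)$.

Both hold for the two main examples of [MN], with a regularity condition in the second.

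*Poisson model.* The set $\Gamma$ is Poisson with intensity $\rho$, and the fluxes are i.i.d. marks with any law, possibly constant. Then $\rho_*=\rho$. The distance in (D) is that between Poisson variables of means $\rho L^2$ and $\rho L^2/s^2$. By the Hellinger bound it is at most $\sqrt\rho L(1-1/s)$. So we may take $a=1$ and $K=\max(1,\sqrt\rho)$.

*Displaced lattice.* Here $\Gamma=\{x+\xi_x:x\in\mathbb Z^2\}$, where the $\xi_x\in[0,1)^2$ are i.i.d. with a density of bounded variation. The fluxes are i.i.d. marks in $[0,1)$, not almost surely zero, and points of zero flux are deleted. The densities of $x+\xi_x$ and $s(x+\xi_x)$ differ in $L^1$ by at most $C(1+|x|)(s-1)$. Only sites with $|x|\le CL$ matter, so (D) holds with $a=3$.

Write $P_E=1_{(-\infty,E]}(H)$. The integrated density of states is $N(E)=\mathbb E\operatorname{tr}\chi_0P_E\chi_0$, and $N(\Delta)$ denotes the associated measure of a set $\Delta$.

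### Previous results

Mine and Nomura [MN] proved that the spectrum is $[0,\infty)$ for the Poisson model, and for the displaced lattice when $0$ is in the support of the flux law. They also proved $N(E)\le e^{-c/E}$ for small $E$ and, under a further mild hypothesis, $\log|\log N(E)|/\log E\to-1$.

Desbois, Furtlehner and Ouvry [DFO] studied the Poisson model in the physics literature. They noted its scaling law and argued that it approaches a shifted Landau Hamiltonian at small flux. They also raised the questions of localization, extended states and Hall conductance. Sauzedde [S] studied the associated Brownian winding phases rigorously. To my knowledge, neither localization nor delocalization has been proved for these operators.

For regular random magnetic fields, localization is due to Ghribi–Hislop–Klopp [GHiK], Erdős–Hasler [EH] and Ueki [U]. Their proofs average over continuously distributed amplitudes. For Poisson scalar potentials it is due to Germinet–Hislop–Klein [GHK], using the method of Bourgain–Kenig [BK], which needs impurities of definite sign. Identical vortices have no amplitude to average over, and adding a vortex can raise or lower an eigenvalue.

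Germinet–Klein–Schenker [GKS] proved dynamical delocalization for random Landau Hamiltonians. See [DGR] for magnetic perturbations and [PRR] for Chern insulators. Those works perturb a given deterministic operator with topological bands. Here the impurities alone produce the bands.

### New results

We write $\|\cdot\|_{S_p}$ for Schatten norms and $\langle x\rangle=(1+|x|^2)^{1/2}$. We call $H$ **localized in** an interval $I$ if the following two properties hold.

1. There is $m>0$ such that, almost surely, the spectrum in $I$ is pure point and every eigenfunction with eigenvalue in $I$ satisfies $\|\chi_xu\|\le C_ue^{-m|x|}$.
2. With the supremum taken over Borel functions $|f|\le1_I$,
$$Z_I(x):=\mathbb E\sup_f\|\chi_xf(H)\chi_0\|_{S_2}^2\le Ce^{-c|x|^{1/12}}.$$

The second property implies that all position moments of $e^{-itH}1_I(H)\chi_0$ are bounded in time.

**Theorem 1 (localization).** Under (A) and (D), $H$ is localized in $[0,E_0]$ for some $E_0>0$.

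For $F=f(H)$ define
$$[F]_q^2=\sum_{x\in\mathbb Z^2}\langle x\rangle^q\,\mathbb E\|\chi_xF\chi_0\|_{S_2}^2 .$$
Let $U$ be multiplication by $(x_1+ix_2)/|x|$. If $[P_E]_q<\infty$ for some $q>2$, we define the Hall conductance as the index of [ASS, BES]:
$$\sigma(E)=\operatorname{tr}(P_E-UP_EU^*)^3 .$$
It is an almost surely constant integer (Section 6).

**Theorem 2 (Hall plateaus and delocalization).** Consider the Poisson model with all fluxes equal to $\alpha$, in units of length for which the mean field $2\pi\rho\alpha$ is $1$. Fix $n\ge1$ and $\eta\in(0,1)$. Put
$$I_0=[0,2-\eta],\qquad I_k=[2k+\eta,\,2k+2-\eta]\quad(1\le k\le n).$$
There is $\alpha_0(n,\eta)>0$ such that the following hold for $0<\alpha<\alpha_0$.

(a) $H$ is localized in each $I_k$.

(b) $\sigma(E)=k$ for every $E\in I_k$.

(c) For $1\le k\le n$ there is $E_k\in[2k-\eta,2k+\eta]$ with the following property. For every $p>2$ and every real $\mathcal X\in C_c^\infty(\mathbb R)$ equal to $1$ near $E_k$,
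$$\limsup_{t\to\infty}\frac{\log M_p(t)}{\log t}\ge\frac{p-2}{4},\qquad\text{where } M_p(t)=[e^{-itH}\mathcal X(H)]_p^2 .$$

Since the spectrum is $[0,\infty)$, the plateaus $I_k$ are filled with dense point spectrum.

**Theorem 3 (Hölder continuity).** Under (A) and (D), for $E\le E_*$ and $0<\varepsilon\le1$,
$$N(E)-N(E-\varepsilon)\le C(E_*,a)\,K\,\varepsilon^{1/(a+1)}\log^{3/2}(2/\varepsilon).$$
In particular, for the Poisson model $N$ is locally Hölder of every order below $1/2$.

**Theorem 4 (exact Lifshitz tail).** Let $j_0$ be the first positive zero of the Bessel function $J_0$. Under (A),
$$\lim_{E\downarrow0}E\log N(E)=-\pi j_0^2\rho_* .$$

For the Poisson model this is the Donsker–Varadhan constant [DV], whatever the fluxes are.

The main idea is that a dilation multiplies every eigenvalue by the same factor, while barely changing the law of the vortices in a box. This replaces monotonicity and gives Theorem 3. That theorem bounds the probability of a compactly supported quasimode, and Section 5 gives a multiscale analysis that needs no other resonance estimate.

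Two limitations should be noted. Theorems 1 and 3 do not cover a rigid lattice with random fluxes, which violates (D). Theorem 2(c) concerns transport and does not assert continuous spectrum.

## 2. Preliminaries

If $O$ is a square, then $H_O$ depends only on $\omega|_O$, up to conjugation by a unimodular function. Translating $\omega$ conjugates $H$ by a translation and such a function. Dilating $\omega$ and $O$ by $s$ multiplies the eigenvalues by $s^{-2}$.

We choose $A$ measurably in $\omega$ and complete the probability space. The events below that assert the existence of an energy or a function are projections of Borel sets, and hence measurable.

We use the diamagnetic inequality $|\nabla|u||\le|\Pi u|$ and the Feynman–Kac–Itô formula [Si]:
$$e^{-tH_O}f(x)=\mathbf E_x\big[e^{-i\int_0^tA(b)\circ db}\,1_{\{b[0,t]\subset O\}}f(b_t)\big].$$
Here $b$ is Brownian motion with generator $\Delta$, and semigroups are extended by zero outside $O$. For our singular $A$, the formula follows by exhausting $O\setminus\Gamma$ with relatively compact open sets: the forms converge monotonically, and Brownian motion does not hit $\Gamma$.

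Thus the heat kernel is dominated by the free one. Let $\mathcal N(O,E)$ count the eigenvalues of $H_O$ that are at most $E$. Taking $t=1/E$ gives, for $E\ge 0$,
$$\mathcal N(O,E)\le E|O|,\qquad \operatorname{tr}1_XP_E1_X\le E|X|.\tag{2.1}$$
If $f$ is bounded and vanishes above $E_*$, it follows that $\|\chi_xf(H)\chi_0\|_{S_1}\le E_*\|f\|_\infty$. Hence
$$\|\chi_xf(H)\chi_0\|_{S_2}^2\le E_*\|f\|_\infty\|\chi_xf(H)\chi_0\|.\tag{2.2}$$

If $O'\subset O$ and $\operatorname{dist}(X,O\setminus O')\ge r$, then
$$\|1_X(e^{-H_O}-e^{-H_{O'}})\|\le Ce^{-cr^2}.\tag{2.3}$$
Indeed, only paths that travel a distance $r$ contribute. By Cauchy–Schwarz, the squared modulus of the difference applied to $f$ is at most $Ce^{-2cr^2}(e^{\Delta}|f|^2)(x)$ on $X$.

Put $n(L,E)=\mathbb E\,\mathcal N(\Lambda_L,E)$. The path formula also gives $\operatorname{tr}e^{-tH_{\Lambda_L}}-\operatorname{tr}1_{\Lambda_L}e^{-tH}1_{\Lambda_L}=O_t(L)$. By the continuity theorem for Laplace transforms,
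$$L^{-2}n(L,E)\to N(E)\quad\text{at continuity points of }N.\tag{2.4}$$
The inequalities that we derive from (2.4) extend to all $E$ by right continuity.

Packing a large square with integer translates of $\Lambda_L$ gives
$$n(L,E)\le(L+1)^2N(E)\qquad(L\ge1\text{ real}).\tag{2.5}$$
For even integers $L$ we also have, with an absolute constant $C_0$,
$$N(E)\le4L^{-2}n(L,E+C_0L^{-2}).\tag{2.6}$$
To see this, take a smooth partition $\sum_j\varphi_j^2=1$ subordinate to the squares $\Lambda_L+(L/2)j$, $j\in\mathbb Z^2$, with $\sum|\nabla\varphi_j|^2\le C_0L^{-2}$. The IMS formula gives $\sum\|\Pi(\varphi_ju)\|^2\le\|\Pi u\|^2+C_0L^{-2}\|u\|^2$. Now apply min–max to the isometry $u\mapsto(\varphi_ju)_j$ and use (2.4).

## 3. Proof of Theorem 3

We first show that a box of side $L$ controls $N$ at energy resolutions much finer than $L^{-2}$. The use of singular values of semigroup differences follows [HKNSV].

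**Lemma 3.1.** For integers $L\ge1$, $0\le E\le E_*$ and $0<\varepsilon\le1$,
$$N(E)\le L^{-2}n(L,E+\varepsilon)+C(E_*)L^{-1}\log^{3/2}(2/\varepsilon).$$

*Proof.* Let $O=\Lambda_{ML}$ with $M$ an integer. Let $S$ be the grid of lines $x_i\in L\mathbb Z$, and put $O'=O\setminus S$. For $r\ge1$ let $S_r$ be the open $r$-neighbourhood of $S$. Write $T_V=e^{-H_V}$.

By (2.3), each of the operators
$$1_{S_r^c}(T_O-T_{O'}),\qquad1_{S_r}(T_O-T_{O\cap S_{2r}}),\qquad1_{S_r}(T_{O'}-T_{O'\cap S_{2r}})$$
has norm at most $Ce^{-cr^2}$.

The sets $V=O\cap S_{2r}$ and $V=O'\cap S_{2r}$ have area at most $Cr|O|/L$. By (2.1), $T_V$ is within $e^{-r^2}$ of an operator of rank at most $r^2|V|$. Therefore $T_O-T_{O'}$ is the sum of an operator of rank at most $Cr^3|O|/L$ and one of norm at most $Ce^{-cr^2}$.

Choose $r=C(E_*)\log^{1/2}(2/\varepsilon)$ so that this norm is at most $e^{-E}-e^{-E-\varepsilon}$. The Weyl inequalities for singular values give
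$$\mathcal N(O,E)\le\mathcal N(O',E+\varepsilon)+Cr^3|O|/L .$$
The set $O'$ consists of $M^2$ integer translates of $\Lambda_L$. Take expectations, divide by $|O|$ and let $M\to\infty$. ∎

We now prove Theorem 3. If $\varepsilon>E/2$, then $N(E)\le2\varepsilon$ by (2.1), and we are done. Otherwise put $s^2=(E+\varepsilon)/(E-\varepsilon)$. Then $1<s<2$ and $s-1\le2\varepsilon/E$. By scaling,
$$\mathcal N_\omega(\Lambda_L,E+\varepsilon)=\mathcal N_{s\omega}(\Lambda_{sL},E-\varepsilon).$$
The right side is a function of $(s\omega)|_{\Lambda_{sL}}$ bounded by $4EL^2$. So (D) and (2.5) give
$$n(L,E+\varepsilon)\le n(sL,E-\varepsilon)+CKL^{a+2}\varepsilon\le(sL+1)^2N(E-\varepsilon)+CKL^{a+2}\varepsilon .$$
By (2.1), $\big((s+1/L)^2-1\big)N(E-\varepsilon)\le C(\varepsilon+E/L)$. Lemma 3.1 now yields
$$N(E)-N(E-\varepsilon)\le CKL^a\varepsilon+CL^{-1}\log^{3/2}(2/\varepsilon).$$
Take $L=\lceil\varepsilon^{-1/(a+1)}\rceil$. ∎

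## 4. Proof of Theorem 4

**Lower bound.** We may assume $\rho_*<\infty$. A disc of radius $r=j_0/\sqrt E$ meets $\pi r^2+O(r)$ cells. If they contain no vortex, the lowest Dirichlet eigenvalue of the disc is $E$. By (2.5),
$$N(E)\ge(2r+1)^{-2}e^{-\rho_*(\pi r^2+O(r))}.$$

**Upper bound.** Fix a finite $\rho'\in(0,\rho_*]$, a number $M>1$ and an integer $b\ge1$. Tile the plane by blocks of $b\times b$ cells. For a block $S$ put
$$\kappa_S=\inf\Big\{\int_S|\Pi u|^2\ :\ u\in C_c^\infty(\mathbb R^2\setminus\Gamma),\ \int_S|u|^2=1\Big\}.$$
These variables are i.i.d.

If $S$ contains a vortex $\gamma$, then $\kappa_S>0$. Indeed, take a disc $D\subset S$ centred at $\gamma$ with no other vortex. The Laptev–Weidl inequality [LW], used here as in [MN], states that
$$\int_D|\Pi u|^2\ge\operatorname{dist}(\alpha_\gamma,\mathbb Z)^2\int_D\frac{|u|^2}{|x-\gamma|^2}.$$
Combine it with the Poincaré inequality $\int_S|u|^2\le C\int_S|\nabla|u||^2+C\int_D|u|^2$.

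We can therefore fix $\kappa>0$ with $\mathbb P(\kappa_S<\kappa)\le2e^{-\rho'b^2}$. Call $S$ *active* if $\kappa_S\ge\kappa$.

Choose $L\in2b\mathbb N$ with $L\sqrt E\to M$ as $E\to0$, and put $E'=E+C_0L^{-2}$. By (2.6) and (2.1), for small $E$,
$$N(E)\le\mathbb P\big(\mathcal N(\Lambda_L,E')\ge1\big).$$
On this event let $v\in H_0^1(\Lambda_L)$ be the modulus of a normalized ground state. Then $\|\nabla v\|^2\le E'$, and the integral of $v^2$ over the active blocks is at most $E'/\kappa$.

Put $\tau=1/(ML)$. Since $\|(v-\tau)_+\|\ge1-1/M$, the Faber–Krahn inequality gives
$$|\{v>\tau\}|\ge\pi j_0^2(1-1/M)^2/E'.$$
The part of this set in active blocks has area at most $E'/(\kappa\tau^2)$, which stays bounded as $E\to0$. So the inactive blocks in $\Lambda_L$ have total area at least
$$V=\pi j_0^2(1-1/M)^2/E'-O(1).$$
A union bound over all sets of blocks shows that this has probability at most $4^{L^2/b^2}e^{-\rho'V}$. Hence
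$$\limsup_{E\downarrow0}E\log N(E)\le\frac{M^2\log4}{b^2}-\rho'\pi j_0^2\,\frac{(1-1/M)^2}{1+C_0/M^2}.$$
Let $b\to\infty$, then $M\to\infty$, and then $\rho'\to\rho_*$. ∎

## 5. Multiscale analysis with quasimodes

For $x\in\mathbb Z^2$ and an integer $r\ge0$, let $B_r(x)$ be the interior of the union of the cells at sites $y$ with $|y-x|_\infty\le r$. Write $B_r=B_r(0)$. For such a box $B$, define
$$\Sigma(B,\varepsilon)=\{E:\ \|(H-E)v\|<\varepsilon\|v\|\text{ for some }v\in D(H)\text{ compactly supported in }B\}.$$
This set depends only on $\omega|_B$.

**Lemma 5.1.** For every compact interval $J$,
$$\mathbb P\big(J\cap\Sigma(B,\varepsilon)\ne\emptyset\big)\le\tfrac43|B|\,N(J+[-2\varepsilon,2\varepsilon]).$$

*Proof.* Put $\Delta=J+[-2\varepsilon,2\varepsilon]$. A normalized quasimode $v$ with energy in $J$ has $\langle v,1_\Delta(H)v\rangle\ge3/4$. Thus $\operatorname{tr}1_B1_\Delta(H)1_B\ge3/4$. The expectation of this trace is $|B|N(\Delta)$, so Markov's inequality applies. ∎

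The idea of deriving a resonance estimate from regularity of $N$ goes back to [CKM] in one dimension. The induction below adapts the scheme of [FS, DK], and the passage to dynamical localization follows [GK].

**Proposition 5.2.** Given $E_*,\theta>0$, there are $L_*$ and $C$ with the following property. Assume (A). Let $I\subset[0,E_*]$ be a compact interval and $L_0\ge L_*$ an integer. Suppose that

- **(W)** $N(\Delta)\le L_0^5|\Delta|^\theta$ for all intervals $\Delta\subset(-\infty,E_*+1]$;
- **(I)** $\mathbb P\big(I\cap\Sigma(B_{L_0},L_0^{-1/4})\ne\emptyset\big)\le L_0^{-11}$.

Then $H$ is localized in $I$, and
$$\sum_x\langle x\rangle^3Z_I(x)\le C/L_0.\tag{5.1}$$

*Proof.* Unless indicated otherwise, constants depend only on $E_*$ and $\theta$. We take $L_*$ large.

**Step 1: local solutions.** Call $u\in L^2_{\rm loc}(O)$ an *$E$-solution* in $O$ if $\varphi u\in D(H)$ for all $\varphi\in C_c^\infty(O)$ and $\Pi^2u=Eu$ in $O\setminus\Gamma$. For real $\varphi\in C_c^\infty$ and $u$ locally in $D(H)$,
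$$\|\Pi(\varphi u)\|^2=\operatorname{Re}\langle\varphi^2u,\Pi^2u\rangle+\|u\nabla\varphi\|^2,\qquad[\Pi^2,\varphi]u=-2i\nabla\varphi\cdot\Pi u-(\Delta\varphi)u.\tag{5.2}$$

Let $u$ be an $E$-solution in $B_L$ with $E\in I$. Let $r\ge0$ and $w\ge1$ be integers with $r+w\le L$. Take a cutoff $\varphi$ equal to $1$ on $B_r$, with derivatives of size $O(1/w)$ supported in the middle third of the shell $B_{r+w}\setminus B_r$. Apply the second identity to $\varphi$. Apply the first to a cutoff supported in the shell and equal to $1$ on its middle third. This gives
$$\|(H-E)(\varphi u)\|\le C_1w^{-1}\|u\|_{L^2(B_{r+w}\setminus B_r)}.\tag{5.3}$$
Consequently, if $E\notin\Sigma(B_L,\varepsilon)$, then
$$\|u\|_{L^2(B_r)}\le\frac{C_1}{\varepsilon w}\|u\|_{L^2(B_{r+w}\setminus B_r)}.\tag{5.4}$$

**Step 2: the initial scale.** Put
$$L_{k+1}=L_k^2,\qquad m_0=L_0^{-1/3},\qquad m_{k+1}=m_k-3L_k^{-1/2}.$$
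Then $m_k\ge m_0/2$ for all $k$. Call $B_{L_k}(x)$ *$E$-good* if every $E$-solution in it satisfies
$$\|\chi_xu\|\le e^{-m_kL_k}\max_{|y-x|_\infty\le L_k}\|\chi_yu\|.$$
Otherwise call it *$E$-bad*. This property depends only on the configuration in the box.

Let $p_k$ be the supremum, over pairs of disjoint boxes of scale $L_k$, of the probability that both are $E$-bad for some common $E\in I$.

Iterate (5.4) with $\varepsilon=L_0^{-1/4}$ and $w=\lceil eC_1L_0^{1/4}\rceil$. Each of the $\lfloor L_0/w\rfloor$ steps gains a factor $e^{-1}$, and $(2L_0+1)e^{-\lfloor L_0/w\rfloor}\le e^{-L_0^{2/3}}$. So (I) gives
$$\mathbb P(B_{L_0}\text{ is $E$-bad for some }E\in I)\le L_0^{-11}.\tag{5.5}$$
In particular $p_0\le L_0^{-11}$.

**Step 3: the induction.** We show that $p_k\le L_k^{-11}$ implies
$$p_{k+1}\le\exp(-L_{k+1}^{1/6})\le L_{k+1}^{-11}.\tag{5.6}$$
Write $\ell=L_k$, $L=\ell^2$, $\varepsilon=e^{-\sqrt\ell}$ and $J=\lceil\ell^{1/3}\rceil$.

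*Claim.* If $E\in I\setminus\Sigma(B_L,\varepsilon)$ and $B_L$ does not contain $2J$ disjoint $E$-bad boxes of scale $\ell$, then $B_L$ is $E$-good.

Let $u$ be an $E$-solution in $B_L$, and put $\mu(r)=\max_{|y|_\infty\le r}\|\chi_yu\|$. Consider the $\ell-1$ radii $r=j(\ell+1)$, $0\le j\le\ell-2$. By (5.4) with $w=1$,
$$\mu(r)\le e^{2\sqrt\ell}\max_{|y|_\infty=r+1}\|\chi_yu\|.$$
If all boxes $B_\ell(y)$ with $|y|_\infty=r+1$ are good, it follows that
$$\mu(r)\le e^{2\sqrt\ell-m_k\ell}\mu(r+\ell+1).$$

Take a maximal disjoint family of bad boxes. Every bad centre $y$ is within $2\ell$ of one of their centres. So the values $|y|_\infty$ lie in at most $2J$ intervals of length $4\ell$. This excludes at most $8J$ of our radii, and at those we use $\mu(r)\le\mu(r+\ell+1)$. The claim follows because
$$(m_k\ell-2\sqrt\ell)(\ell-1-8J)\ge m_{k+1}L .$$

Now let $B,B'$ be disjoint boxes of scale $L$. Suppose that some $E\in I$ lies in both $\Sigma(B,\varepsilon)$ and $\Sigma(B',\varepsilon)$. Then $H_{B'}$ has an eigenvalue within $\varepsilon$ of $E$, and this eigenvalue lies in $\Sigma(B,2\varepsilon)$.

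Condition on $\omega|_{B'}$. By (2.1) there are at most $CL^2$ eigenvalues to consider. By independence, Lemma 5.1 and (W), the event just described has probability at most $CL^4L_0^5\varepsilon^\theta$.

For the other alternative in the claim, group the $2J$ disjoint bad boxes into $J$ independent pairs. Altogether,
$$p_{k+1}\le2\big((2L+1)^4p_k\big)^J+CL^4L_0^5e^{-\theta\sqrt\ell}\le2(81\ell^{-3})^J+C\ell^{13}e^{-\theta\sqrt\ell}\le e^{-\ell^{1/3}}.$$
This is (5.6).

**Step 4: generalized eigenfunctions.** Fix $\omega$, and let $T$ be multiplication by $\langle x\rangle^{-2}$. Define a measure on $I$ by $\nu(\Delta)=\operatorname{tr}T1_\Delta(H)T$. It has the same null sets as the spectral measure, and $\nu(I)\le C$ by (2.1). The Radon–Nikodym theorem in $S_2$ gives
$$T1_\Delta(H)T=\int_\Delta W(E)\,d\nu(E),$$
where $W(E)$ is self-adjoint, nonzero and of norm at most $1$ for $\nu$-a.e. $E$.

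At each Lebesgue point $E$ of $W$, and for each $f\in L^2$, the function $u=T^{-1}W(E)f$ is an $E$-solution in $\mathbb R^2$. To see this, put $\Delta_h=I\cap[E-h,E+h]$ and $u_h=\nu(\Delta_h)^{-1}1_{\Delta_h}(H)Tf$. As $h\to0$ we have $u_h\to u$ and $(H-E)u_h\to0$ in $L^2_{\rm loc}$. By (5.2), $\varphi u_h$ then converges in graph norm for each cutoff $\varphi$.

These solutions satisfy $\|\chi_yu\|\le C\langle y\rangle^2\|f\|$.

**Step 5: exponential localization.** By (5.6) and Borel–Cantelli, the following holds almost surely. For each $x_0$ and all large $k$, there are no $E\in I$ and $y$ with $2L_k<|y-x_0|_\infty\le6L_{k+1}$ for which $B_{L_k}(x_0)$ and $B_{L_k}(y)$ are both $E$-bad.

Let $u\ne0$ be an $E$-solution in $\mathbb R^2$ with $E\in I$ and $\|\chi_yu\|\le C_u\langle y\rangle^2$. Choose $x_0$ with $\chi_{x_0}u\ne0$. Then $B_{L_k}(x_0)$ is bad for all large $k$. So the boxes centred in the annulus above are good.

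If $d=|y-x_0|_\infty\in[4L_k,4L_{k+1})$, we can apply goodness $\lfloor d/(2L_k)\rfloor$ times, starting at $y$, using only centres in that annulus. This gives
$$\|\chi_yu\|\le C_u'\,d^2e^{-m_0d/8}.$$
Thus $u\in L^2$. By (5.3) and closedness of $H$, $u$ is an eigenfunction.

By Step 4, $\nu$-a.e. $E$ is therefore an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. The decay estimate applies to every eigenfunction with eigenvalue in $I$.

**Step 6: dynamical localization.** For $|f|\le1_I$,
$$\|\chi_xf(H)\chi_0\|\le\int_I\|\chi_xT^{-1}W(E)T^{-1}\chi_0\|\,d\nu(E).$$
Suppose that $|x|_\infty\le2L_{k+1}$ and that one of $B_{L_k}(0)$, $B_{L_k}(x)$ is $E$-good. By Step 4, taking adjoints if necessary, the integrand is at most
$$CL_{k+1}^4e^{-m_kL_k}\le CL_k^8\exp(-L_k^{2/3}/2).$$
On exceptional events we use $\|\chi_xf(H)\chi_0\|\le1$. Then (2.2), (5.5) and (5.6) give
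$$Z_I(x)\le\begin{cases}CL_0^{-11},&|x|_\infty\le2L_0^2,\\[2pt] C\exp(-L_k^{1/6}),&2L_k<|x|_\infty\le2L_k^2,\ k\ge1.\end{cases}$$
In the second case $L_k^{1/6}\ge(|x|_\infty/2)^{1/12}$. This proves dynamical localization, and summing over $x$ gives (5.1). ∎

**Proof of Theorem 1.** Take $E_*=1$, $\theta=1/(a+2)$ and $I=[0,L_0^{-1/4}]$. For large $L_0$, Theorem 3 gives (W). By Lemma 5.1 and Theorem 4, the probability in (I) is at most
$$CL_0^2N(3L_0^{-1/4})\le CL_0^2e^{-cL_0^{1/4}}\le L_0^{-11}.$$
So Proposition 5.2 applies. ∎

## 6. The Hall index

The next two lemmas use only stationarity and the Gaussian heat kernel bound. Their constants do not depend on the law of $\omega$, and they also hold for the Landau Hamiltonian.

**Lemma 6.1.** For each $q\ge0$ there is $m$ such that $[f(H)]_q\le C(q,E_*)\|f\|_{C^m}$ for all smooth $f$ vanishing above $E_*$.

*Proof.* Write $f(H)=\tilde f(T)$ with $T=e^{-H}$ and $\tilde f\in C_c^\infty(\mathbb R)$. The Gaussian bound shows that all iterated commutators of $T$ with the coordinates are bounded. By Duhamel's formula, the $j$-fold commutators of $e^{itT}$ are $O(\langle t\rangle^j)$. Fourier inversion gives $\|\chi_xf(H)\chi_0\|\le C_j\|f\|_{C^{j+2}}\langle x\rangle^{-j}$. Now use (2.2). ∎

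**Lemma 6.2.** For $q>2$ there is a bounded function $c_q$ on $[0,\infty)$, tending to $0$ at infinity, with the following property. If $F=f(H)$, $|f|\le1$ and $[F]_q<\infty$, then
$$\mathbb E\big\|[U,F]1_{\{|x|\ge R\}}\big\|_{S_3}^3\le c_q(R)\,[F]_q^2 .$$

*Proof.* Let $1=\sum_{j\ge0}\psi_j$ be a standard smooth dyadic partition of $\mathbb R^2$. Thus $\psi_j$ is supported in $|z|\le2^{j+1}$, and also in $|z|\ge2^{j-1}$ when $j\ge1$.

Let $F_j$ have kernel $\psi_j(x-y)F(x,y)$. It is an integral of the conjugates $e^{i\xi\cdot x}Fe^{-i\xi\cdot x}$ against $\hat\psi_j(\xi)$, so $\|F_j\|\le C$. By stationarity, $\mathbb E\|F_j\chi_y\|_{S_2}^2\le C2^{-jq}[F]_q^2$ for every $y$.

Let $X_{j,0}=\{|x|<2^{j+3}\}$, and let $X_{j,l}=\{2^{j+l+2}\le|x|<2^{j+l+3}\}$ for $l\ge1$. Put $T_{j,l}=[U,F_j]1_{X_{j,l}}$. For $y\in X_{j,l}$ and $|x-y|\le C2^j$ we have $|U(x)-U(y)|\le C2^{-l}$. Hence
$$\mathbb E\|T_{j,l}\|_{S_2}^2\le C4^{-l}4^{j+l}2^{-jq}[F]_q^2,\qquad\|T_{j,l}\|\le C2^{-l}.$$
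For the second bound, split $T_{j,l}$ into blocks indexed by squares of side $2^j$. Each row and column has a bounded number of nonzero blocks, and in each block we may subtract a constant from $U$.

Therefore $\mathbb E\|T_{j,l}\|_{S_3}^3\le C2^{-l}2^{-j(q-2)}[F]_q^2$. Sum over $j$ and $l$ using the triangle inequality in $L^3(\Omega;S_3)$. Only terms with $2^{j+l+3}>R$ contribute. ∎

We use the following result [ASS, Propositions 2.2 and 2.4]. If $P$ is an orthogonal projection and $[U,P]\in S_3$, then $PUP$ is Fredholm on $\operatorname{Ran}P$, and
$$\operatorname{tr}(P-UPU^*)^3=-\operatorname{Ind}(PUP).$$

By Lemma 6.2, this applies almost surely to $P_E$ when $[P_E]_q<\infty$ for some $q>2$. The index is gauge invariant. Translating $U$ changes it by a bounded function that vanishes at infinity. By (2.1), this changes $P_EUP_E$ by a compact operator. So the index is invariant under translations of $\omega$, and by ergodicity $\sigma(E)$ is an almost surely constant integer.

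Since $P-UPU^*=-[U,P]U^*$, applying Lemma 6.2 to $P_E-P_{E'}$ gives the following.

**Corollary 6.3.** Let $q>2$. If $[P_E]_q<\infty$ on an interval and $E\mapsto P_E$ is continuous there in $[\cdot]_q$, then $\sigma$ is constant on that interval.

## 7. Small fluxes: proof of Theorem 2(a) and (b)

In this section
$$\rho=\frac1{2\pi\alpha},\qquad L=\lfloor\alpha^{-1/8}\rfloor,\qquad B=B_L,\qquad E_*=2n+2,$$
and $\alpha$ is small. Constants may depend on $n$ and $\eta$, but not on $\alpha$.

### Comparison with a shifted Landau Hamiltonian

Let $A_0=\nabla^\perp|x|^2/4$ and $\Pi^0=-i\nabla-A_0$. Put $D=\Pi_1-i\Pi_2$ and $D_0=\Pi^0_1-i\Pi^0_2$. Then
$$H_0:=D_0^*D_0=(\Pi^0)^2+1,\qquad D_0D_0^*=(\Pi^0)^2-1.$$
The spectrum of $H_0$ is $\{2,4,6,\dots\}$.

Off $\Gamma$ the field vanishes, so $D^*D=\Pi^2$ there. Hence the form of $H$ is $\langle Dv,Du\rangle$ on its whole form domain. This is the Aharonov–Casher factorization, also used in [DFO, MN].

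On $B$ define
$$g(x)=\alpha\sum_{\gamma\in\Gamma\cap B}\log|x-\gamma|-\frac1{2\pi}\int_B\log|x-y|\,dy .$$
The field $A-A_0-\nabla^\perp g$ is smooth and curl-free in $B$. After conjugating $H$ by a unimodular function, we may therefore assume that $A=A_0+\nabla^\perp g$ in $B$. This changes none of $\Sigma$, $[\cdot]_q$ or $\sigma$. In this gauge,
$$D=e^gD_0e^{-g}\quad\text{in }B\setminus\Gamma .$$
Put $\delta=\|e^g-1\|_{L^4(B)}+\|e^{-g}-1\|_{L^4(B)}$.

**Lemma 7.1.** For small $\alpha$, $\mathbb P(\delta>1/L)\le L^{-11}$.

*Proof.* Fix $x\in B$ and write $\lambda(y)=\log|x-y|$. For $|t|\alpha\le1/2$, the exponential formula for Poisson processes gives
$$\log\mathbb Ee^{tg(x)}=\rho\int_B(e^{t\alpha\lambda}-1-t\alpha\lambda)\,dy\le\rho t^2\alpha^2\int_B\lambda^2e^{|\lambda|/2}dy\le C\alpha t^2L^3 .$$
Take $t=\pm L^2$ and use $\alpha\le L^{-8}$. We get $\mathbb Ee^{L^2|g(x)|}\le C$, and hence $\mathbb E|e^{\pm g(x)}-1|^{24}\le CL^{-48}$. By Jensen's inequality, $\mathbb E\delta^{24}\le C|B|^6L^{-48}\le CL^{-36}$. So $\mathbb P(\delta>1/L)\le CL^{-12}$. ∎

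The difference $A-A_0$ is not locally square integrable, so ordinary perturbation theory does not apply. The next lemma replaces it. Let $G=(H+1)^{-1}$ and $G_0=(H_0+1)^{-1}$.

**Lemma 7.2.** If $u\in D(H)$ is compactly supported in $B$ and $f=(H+1)u$, then
$$\|u-G_0f\|\le C\delta\|f\|.$$

*Proof.* Let $\psi\in C_c^\infty(\mathbb R^2)$ and $h=(H_0+1)\psi$. Such functions $h$ are dense in $L^2$.

Near a vortex, $e^g\psi$ is $|x-\gamma|^\alpha$ times a smooth function. Cutting it off at radius $r$ produces an error of squared form norm $O(r^{2\alpha})$ as $r\to0$. So $e^g\psi$ is locally in the form domain of $H$ in $B$. Testing the equation for $u$ against it gives
$$\langle e^g\psi,f\rangle=\langle e^gD_0\psi,Du\rangle+\langle e^g\psi,u\rangle .$$
We also have
$$\langle e^{-g}h,u\rangle=\langle e^{-g}D_0\psi,Du\rangle+\langle e^{-g}\psi,u\rangle .$$
For $u\in C_c^\infty(B\setminus\Gamma)$ this is integration by parts. It extends to our $u$ by density in the form norm, since $e^{-g}\in L^2(B)$.

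Combining the two identities,
$$\begin{aligned}\langle h,u\rangle-\langle\psi,f\rangle={}&\langle h,(1-e^{-g})u\rangle+\langle(e^g-1)\psi,f\rangle\\&+\langle(e^{-g}-e^g)D_0\psi,Du\rangle+\langle(e^{-g}-e^g)\psi,u\rangle .\end{aligned}$$
The left side equals $\langle h,u-G_0f\rangle$. By Hölder's inequality, the modulus of the right side is at most
$$\delta\big(\|h\|\|u\|_{L^4}+\|\psi\|_{L^4}\|f\|+\|D_0\psi\|_{L^4}\|Du\|+\|\psi\|_{L^4}\|u\|\big).$$

The diamagnetic and Sobolev inequalities give $\|u\|_{L^4}+\|Du\|+\|u\|\le C\|f\|$. They also give $\|\psi\|_{L^4}+\|D_0\psi\|_{L^4}\le C\|h\|$, because $\|\Pi^0D_0\psi\|^2=\|H_0\psi\|^2+\|D_0\psi\|^2$. The lemma follows. ∎

### Proof of (a)

We apply Proposition 5.2 with $L_0=L$, $\theta=1/3$ and $I=I_k$. Since $K=\sqrt\rho\le CL^4$, Theorem 3 gives (W) for small $\alpha$.

Suppose that $\delta\le1/L$ and $E\in I_k\cap\Sigma(B,L^{-1/4})$. Let $u$ be a corresponding normalized quasimode. Lemma 7.2 gives
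$$\|(1-(E+1)G_0)u\|\le CL^{-1/4}.$$
But $1-(E+1)G_0=(H_0-E)G_0$ has an inverse of norm at most $C(n,\eta)$. This is a contradiction for small $\alpha$. So Lemma 7.1 gives (I). This proves (a), and also (5.1) for $I=I_k$. ∎

### Proof of (b)

Fix a smooth $f:\mathbb R\to[0,1]$ as follows. For $k=0$ take $f=0$. For $k\ge1$ take $f=1$ to the left of $I_k$ and $f=0$ to the right of it. Then $Q=f(H_0)$ is the projection onto the first $k$ Landau levels.

We recall from [ASS] that $\operatorname{tr}(Q-UQU^*)^3=k$. Indeed, level $j\ge1$ has one state for each angular momentum $m\ge1-j$. The compression of $U$ to this level is a weighted forward shift. It is Fredholm by Lemmas 6.1 and 6.2, so its index is $-1$. These indices add, because $U$ commutes with each level projection modulo compact operators.

Let $E\in I_k$. The operator $P_E-f(H)$ is a function of $H$ bounded in modulus by $1_{I_k}$. By (5.1),
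$$[P_E-f(H)]_3^2\le C/L .$$
Together with Lemma 6.1, this shows that $\sigma(E)$ is defined. By Lemma 6.2, $[U,P_E-f(H)]\to0$ in $L^3(\Omega;S_3)$ as $\alpha\to0$, uniformly in $E\in I_k$.

We claim that
$$\|[U,f(H)]-[U,Q]\|_{S_3}\to0\quad\text{in probability as }\alpha\to0.\tag{7.1}$$
Take $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$, $\varphi=1$ on $\{|x|\le L/2\}$ and $|\nabla\varphi|+|\Delta\varphi|\le C/L$. By (5.2), $\|[H,\varphi]G\|\le C/L$.

Work on the event $\delta\le1/L$. Applying Lemma 7.2 to $u=\varphi Gv$, $v\in L^2$, gives
$$\|\varphi G-G_0\varphi\|\le C/L .$$
By telescoping, $\|\varphi G^j-G_0^j\varphi\|\le Cj/L$. Now $f(H)$ is a fixed continuous function of $G$, and $Q$ is the same function of $G_0$. Polynomial approximation on $[0,1]$ therefore gives $\|\varphi f(H)-Q\varphi\|\to0$, uniformly on this event.

Fix $R$ and write $1_R=1_{\{|x|<R\}}$. Since $Q1_R$ is compact, $\|(1-\varphi)Q1_R\|\to0$. Taking adjoints in the previous limit, we obtain $\|(f(H)-Q)1_R\|\to0$. These operators are bounded in $S_2$ by (2.1), so they tend to $0$ in $S_3$. Hence $[U,f(H)-Q]1_R\to0$ in $S_3$.

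By Lemmas 6.1 and 6.2, $[U,f(H)](1-1_R)$ and $[U,Q](1-1_R)$ tend to $0$ in $L^3(\Omega;S_3)$ as $R\to\infty$, uniformly in $\alpha$. With Lemma 7.1, this proves (7.1).

It follows that $\operatorname{tr}(P_E-UP_EU^*)^3\to k$ in probability, uniformly in $E\in I_k$. This trace is a deterministic integer, so it equals $k$ for all $E\in I_k$ once $\alpha$ is small. ∎

## 8. Delocalization: proof of Theorem 2(c)

As in [BES, GKS], we show that slow transport would prevent the index from jumping. Theorem 3 allows a direct interpolation argument.

Define
$$E_k=\sup\{E\ge2k-\eta:\ \sigma\text{ is defined and equals }k-1\text{ on }[2k-\eta,E]\}.$$
By (b), $E_k\in[2k-\eta,2k+\eta]$. By construction, there is no neighbourhood of $E_k$ on which $\sigma$ is defined and constant.

Suppose that (c) fails for some $p>2$ and some $\mathcal X$. The function $M_p$ is locally bounded by Lemma 6.1. It is even, by stationarity and taking adjoints. So there is $\beta\in(0,(p-2)/4)$ with
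$$M_p(t)\le C\langle t\rangle^\beta\qquad(t\in\mathbb R).$$
Choose $q\in(2,p)$ close to $2$ and $\theta<1/2$ close to $1/2$ such that
$$\kappa:=\theta(1-q/p)-\beta q/p>0 .$$
This is possible because at $q=2$, $\theta=1/2$ the expression equals $(p-2-4\beta)/(2p)$.

Let $\Theta$ be a smooth function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put
$$\Theta_{j,E}(\lambda)=\Theta(2^j(\lambda-E)),\qquad d_{j,E}=\Theta_{j+1,E}-\Theta_{j,E}.$$
Then $d_{j,E}(\lambda)=d(2^j(\lambda-E))$ for a fixed smooth $d$ supported in $[-1,1]$.

For $E$ in a small neighbourhood $J$ of $E_k$ and all large $j$, we have $\mathcal X=1$ on the support of $d_{j,E}$. Writing $d(\lambda)=\int\hat d(\tau)e^{i\tau\lambda}d\tau$, we get
$$d_{j,E}(H)=\int\hat d(\tau)\,e^{i2^j\tau(H-E)}\mathcal X(H)\,d\tau .$$
Minkowski's inequality gives $[d_{j,E}(H)]_p^2\le C2^{j\beta}$. Theorem 3 gives
$$[d_{j,E}(H)]_0^2=\int|d_{j,E}|^2\,dN\le C2^{-j\theta}.$$
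By Hölder's inequality, uniformly in $E\in J$,
$$[d_{j,E}(H)]_q^2\le[d_{j,E}(H)]_p^{2q/p}\,[d_{j,E}(H)]_0^{2(1-q/p)}\le C2^{-j\kappa}.$$

So $\Theta_{j,E}(H)$ converges in $[\cdot]_q$ as $j\to\infty$, uniformly on $J$. Since $N$ is continuous, the limit is $P_E$. By Lemma 6.1, each $\Theta_{j,E}(H)$ has finite norm $[\cdot]_q$ and is continuous in $E$ in that norm. The same therefore holds for $P_E$ on $J$.

By Corollary 6.3, $\sigma$ is defined and constant on $J$. This contradicts the choice of $E_k$. ∎

## References

[ASS] J. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions, *Comm. Math. Phys.* 159 (1994).

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, *J. Math. Phys.* 35 (1994).

[BK] J. Bourgain, C. Kenig, On localization in the continuous Anderson–Bernoulli model in higher dimension, *Invent. Math.* 161 (2005).

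[CKM] R. Carmona, A. Klein, F. Martinelli, Anderson localization for Bernoulli and other singular potentials, *Comm. Math. Phys.* 108 (1987).

[DFO] J. Desbois, C. Furtlehner, S. Ouvry, Random magnetic impurities and the Landau problem, arXiv:cond-mat/9509105.

[DGR] N. Dombrowski, F. Germinet, G. Raikov, Splitting of the Landau levels by magnetic perturbations and Anderson transition in 2D-random magnetic media, arXiv:1005.2789.

[DK] H. von Dreifus, A. Klein, A new proof of localization in the Anderson tight binding model, *Comm. Math. Phys.* 124 (1989).

[DV] M. Donsker, S. Varadhan, Asymptotics for the Wiener sausage, *Comm. Pure Appl. Math.* 28 (1975).

[EH] L. Erdős, D. Hasler, Wegner estimate and Anderson localization for random magnetic fields, arXiv:1012.5185.

[FS] J. Fröhlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, *Comm. Math. Phys.* 88 (1983).

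[GHK] F. Germinet, P. Hislop, A. Klein, Localization for Schrödinger operators with Poisson random potential, arXiv:math-ph/0603033.

[GHiK] F. Ghribi, P. Hislop, F. Klopp, Localization for Schrödinger operators with random vector potentials, *Contemp. Math.* 447 (2007).

[GK] F. Germinet, A. Klein, Bootstrap multiscale analysis and localization in random media, *Comm. Math. Phys.* 222 (2001).

[GKS] F. Germinet, A. Klein, J. Schenker, Dynamical delocalization in random Landau Hamiltonians, *Ann. of Math.* 166 (2007).

[HKNSV] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, I. Veselić, Bounds on the spectral shift function and the density of states, *Comm. Math. Phys.* 262 (2006).

[LW] A. Laptev, T. Weidl, Hardy inequalities for magnetic Dirichlet forms, *Oper. Theory Adv. Appl.* 108 (1999).

[MN] T. Mine, Y. Nomura, Schrödinger operators with random δ magnetic fields, arXiv:1604.01573.

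[PRR] G. Panati, C. Rojas-Molina, V. Rossi, Dynamical delocalization in disordered 2D Chern insulators, arXiv:2604.27194.

[S] I. Sauzedde, Brownian windings, stochastic Green's formula and inhomogeneous magnetic impurities, arXiv:2301.00551.

[Si] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.

[U] N. Ueki, Wegner estimates, Lifshitz tails and Anderson localization for Gaussian random magnetic fields, *J. Math. Phys.* 57 (2016).
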